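\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{\bf The laminar-length law of on-off intermittency in small-world networks of logistic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Small-world networks of logistic maps show on-off intermittency near the loss of synchronization, and simulations suggest a power law for the lengths of the laminar phases. We prove this law for the nonlinear, mutually coupled network, for almost every chaotic parameter of the map and for arbitrary connected topologies. As the detection threshold and the transverse Lyapunov exponent $\gamma$ tend to zero, the histogram recorded along one orbit near synchrony converges to a distribution that does not depend on the graph. In an ensemble of orbits, the binned distribution is $Cn^{-3/2}e^{-\gamma^2n/2\sigma^2}$, with explicit $C$, for lengths up to a power of the inverse threshold. The mean length is proportional to $1/\gamma$.
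\end{abstract}

A few random shortcuts give a regular lattice a small average distance while leaving it highly clustered [1, 2], and they also change the dynamics that it supports. For coupled chaotic maps, the linear stability of synchronization is decided by the spectrum of the coupling matrix [3]. Li and Fang [4] simulated a small-world network of $100$ logistic maps just beyond the loss of stability. They observed on-off intermittency and reported power-law histograms for the laminar lengths, without determining the exponent.

In on-off intermittency, quiet stretches near an invariant manifold alternate with bursts away from it [5, 6]. The accepted explanation treats the logarithm of the distance to the manifold as a random walk. It predicts the exponent $-3/2$, an exponential cutoff, and a mean laminar length inversely proportional to the distance from onset [7, 8]. Globally coupled maps were studied in [9]. Rigorous results are available for driven systems. Randomly driven interval maps were treated in [10], interval maps driven by the doubling map in [11], and circle maps with common noise in [12]. Exit times of H\"older Birkhoff sums over subshifts of finite type were analyzed in [13]. For mutually coupled piecewise expanding maps, repeated approach to and departure from synchrony was proved in [14, 15].

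These theorems do not cover the network of [4]. The logistic map has a critical point, and mutual coupling makes the distance from synchrony act back on the chaotic drive as a fluctuating change of its parameter. The statistics of the logistic map are known to be unstable under arbitrarily small parameter changes [16]. In this paper we control this feedback by a shadowing map that almost preserves probabilities, and we then compute the distribution of laminar lengths. To our knowledge, this is the first proof of the laminar-length law for mutually coupled maps with a critical point.

We consider $N\ge2$ maps $f(x)=1-ax^2$, $1<a<2$, coupled by
\begin{equation}\label{net}
x_i(t+1)=(1-\epsilon)f(x_i(t))+\frac{\epsilon}{N_i}\sum_{j=1}^N a_{ij}f(x_j(t)),\qquad 0<\epsilon\le1 .
\end{equation}
Here $(a_{ij})$ is the adjacency matrix of a connected undirected graph, and $N_i=\sum_ja_{ij}$. In the Newman--Watts (NW) model [2], the graph is a ring to which each missing edge is added with probability $p$. We work with individual graphs, so the value of $p$ enters only through the realization.

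Put $c_k=f^k(0)$. We call $a$ \emph{admissible} if the points $c_k$ are all distinct and $|(f^n)'(c_1)|$ grows exponentially (the Collet--Eckmann condition). Only countably many parameters violate the first requirement. Hence the admissible parameters have positive measure [17], and they include almost every $a$ for which $f$ has no attracting periodic orbit [18]. We fix an admissible $a$. Then $f$ has a unique absolutely continuous invariant probability $\mu=\rho\,dx$, with support $\A$ and Lyapunov exponent $\lambda=\int\log|f'|\,d\mu>0$. Write $\E$ for integration against $\mu$, and set
\[
\varphi=\log|f'|-\lambda,\qquad S_n=\sum_{t<n}\varphi\circ f^t,\qquad
\kappa=\E|\varphi|,\qquad \sigma^2=\lim_{n\to\infty}\frac{\E S_n^2}{n}.
\]
We prove below that the limit exists and is positive. The natural question is {\it whether the laminar lengths of the nonlinear network \eqref{net} have a limiting distribution, and how it depends on the topology.}

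To separate the synchronous motion from the rest, write \eqref{net} as $x(t+1)=Mf(x(t))$. The stochastic matrix $M$ is self-adjoint for the inner product $\langle x,x'\rangle=\sum_i\pi_ix_ix_i'$, where $\pi_i=N_i/\sum_jN_j\ge N^{-2}$. Let $\|\cdot\|$ be the corresponding norm, and decompose $x=s\one+\xi$ with $\xi\perp\one$. Then \eqref{net} is exactly
\begin{equation}\label{split}
\begin{aligned}
s(t+1)&=f(s(t))-a\|\xi(t)\|^2,\\
\xi(t+1)&=-aM\bigl[2s(t)\xi(t)+\mathcal B(\xi(t),\xi(t))\bigr].
\end{aligned}
\end{equation}
Here $\mathcal B(\xi,\zeta)$ is the orthogonal projection of the componentwise product $\xi\zeta$ onto $\one^\perp$, so $\|\mathcal B(\xi,\zeta)\|\le N\|\xi\|\|\zeta\|$. Let $\theta$ be the norm of $M$ on $\one^\perp$, and let $W=M/\theta$ on that space. The transverse Lyapunov exponent is
\[
\gamma=\lambda+\log\theta .
\]
If $1=\beta_1>\beta_2\ge\dots\ge\beta_N$ are the eigenvalues of $(a_{ij}/N_i)$, then $\theta=\max_{k\ge2}|1-\epsilon(1-\beta_k)|$.

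The signal is $D(t)=D(\xi(t))$, where $D$ is a seminorm on $\one^\perp$. This includes the signals used in [4],
\[
|\Delta x_i(t)|=|x_i(t)-\bar x(t)|,\qquad d(t)=\frac1N\sum_i|\Delta x_i(t)|,
\]
where $\bar x$ is the arithmetic mean. Given a threshold $\tau$, a time $t$ is ``off'' if $D(t)<\tau$ and ``on'' otherwise. A laminar phase is a run of off times with an on time at each end. Put
\[
H=\lfloor\tau^{-1/50}\rfloor,\qquad \delta=\tau^{1/2},\qquad x(0)=s\one+\tau e^yv,\quad v\perp\one .
\]
Our standing assumptions are
\begin{equation}\label{stand}
|\gamma|\le\frac\lambda2,\qquad N\le H,\qquad \|v\|\le H,\qquad D(\cdot)\le H\|\cdot\|,\qquad |D(W^tv)-1|\le\omega_t,
\end{equation}
where $(\omega_t)$ is a fixed summable sequence. For example, let $D=d$ and $2N\le H$, and let $Mv=\pm\theta v$ with $d(v)=1$. Then the last four conditions hold with $\omega_t=0$, because $d(\cdot)\le2N\|\cdot\|$ and $\|v\|\le\|v-\bar v\one\|\le Nd(v)$. General perturbations are treated in the Corollary below.

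We record the signal up to the time
\[
J=\min\bigl(H,\ \inf\{t:\|\xi(t)\|>\delta\}\bigr).
\]
Let $K$ be the number of laminar phases completed in $[0,J]$, and let $P_n$ be the fraction of them that have length $n$ (with $P_n=0$ if $K=0$). The limit of $P_n$ is expressed through
\begin{equation}\label{Q}
F_n=\Bigl(-\max_{1\le k\le n}(S_k+\gamma k)\Bigr)^+,\qquad Q_n(\gamma)=\E F_n .
\end{equation}
Note that $Q_1(0)=\kappa/2$.

\begin{theorem}
Consider any sequence of networks, signals and thresholds satisfying \eqref{stand}, with $\tau\to0$ and $\gamma\to0$. Let $(s,y)$ have any fixed probability density on $\A\times\R$. Then, in probability,
\[
K\to\infty\quad\text{and}\quad\sum_{n\ge1}|P_n-q_n|\to0,\qquad\text{where }\ q_n=\frac2\kappa\bigl(Q_n(0)-Q_{n+1}(0)\bigr).
\]
The probability distribution $(q_n)$ depends only on $a$, and
\[
\sum_{k\ge n}q_k\sim\frac\sigma\kappa\sqrt{\frac2{\pi n}}\qquad(n\to\infty).
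\]
\end{theorem}

No relation between the rates at which $\tau$ and $\gamma$ vanish is required, and the graph may change along the sequence. For one fixed graph, the theorem applies to all three histograms of [4].

\begin{corollary}
Fix a connected graph, such as a realization of the NW model. Suppose that $\epsilon_*=(1-e^{-\lambda})/(1-\beta_2)$ satisfies $\epsilon_*\le1$ and $\epsilon_*(1-\beta_N)<1+e^{-\lambda}$. Let $x(0)=s\one+\tau\xi$, where $(s,\xi)$ has a fixed density on $\A\times\one^\perp$. As $\epsilon\to\epsilon_*$ and $\tau\to0$, the histogram of $d$ converges to $(q_n)$ in probability. So does the histogram of $|\Delta x_i|$ for each node $i$ such that $\Delta x_i$ is not identically zero on the $\beta_2$-eigenspace, and so does the histogram pooled over these nodes.
\end{corollary}

\begin{proof}
Near $\epsilon_*$ we have $\theta=1-\epsilon(1-\beta_2)$, and $\gamma=0$ at $\epsilon_*$. Let $\xi'$ be the projection of $\xi$ onto the $\beta_2$-eigenspace. Almost surely $D(\xi')>0$. Put $e^y=D(\xi')$ and $v=e^{-y}\xi$. Then $W^tv\to e^{-y}\xi'$ geometrically, uniformly in $\epsilon$ near $\epsilon_*$, so \eqref{stand} holds for small $\tau$. Conditionally on $v$, the pair $(s,y)$ has a density. Apply Theorem 1 and integrate over $v$. The pooled histogram is a convex combination of finitely many individual ones.
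\end{proof}

To describe long phases and the effect of a nonzero $\gamma$, we use an ensemble that is stationary under the linearized dynamics, apart from the limits placed on the amplitude.

\begin{theorem}
Assume \eqref{stand}, with $Mv=\pm\theta v$ and $D(v)=1$. Let $s$ have law $\mu$, and let $y$ be independent of $s$ and uniform on $[0,\frac14\log(1/\tau)]$. Let $T$ be the number of consecutive off times starting at time $1$, and write $\Pr_*$ and $\E_*$ for probability and expectation conditioned on $T\ge1$.

{\rm(a)} For small $\tau$ and all $1\le n\le H$,
\[
\Pr\nolimits_*(T\ge n)=\frac{Q_n(\gamma)}{Q_1(\gamma)}+O(H^{-3/2}),
\]
with a constant that depends only on $a$.

{\rm(b)} Let $n\to\infty$ with $n\le H$ and $\gamma\sqrt n$ bounded. Then
\[
\Pr\nolimits_*(T\ge n)\sim\frac{2\max(-\gamma,0)}{\kappa}+\frac{\sigma}{\kappa\sqrt{2\pi}}\int_n^\infty t^{-3/2}e^{-\gamma^2t/2\sigma^2}\,dt .
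\]
For fixed $\alpha>1$ with $\alpha n\le H$,
\[
\Pr\nolimits_*(n\le T<\alpha n)\sim\frac{\sigma}{\kappa\sqrt{2\pi}}\int_n^{\alpha n}t^{-3/2}e^{-\gamma^2t/2\sigma^2}\,dt .
\]

{\rm(c)} If $\gamma\downarrow0$ and $\gamma^2H\to\infty$, then $\E_*\min(T,H)\sim\sigma^2/(\kappa\gamma)$.
\end{theorem}

Thus $N$, $\epsilon$ and the graph affect this law only through the number $\gamma$.

For the proofs we need the following known properties of a Collet--Eckmann logistic map. If $f$ is renormalizable, the cited results are applied to its last renormalization. From now on, $C$ and $c$ denote positive constants depending only on $a$ and $(\omega_t)$.

\begin{itemize}
\item[(F1)] The measure $\mu$ is ergodic and equivalent to Lebesgue measure on $\A$, and $\rho\in L^{3/2}$. The set $\A$ is a cycle of intervals with endpoints among the $c_k$, and one of them contains $0$ in its interior. The forward images of any open subinterval of $\A$ cover $\A$ [19, 20]. By H\"older's inequality, $\mu(B)\le C|B|^{1/3}$ for every Borel set $B$.

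\item[(F2)] There is an open interval $Y\subset\A$, partitioned modulo a null set into intervals, and an induced map $G=f^R$ that sends each of them diffeomorphically onto $Y$. The time $R$ is constant on each interval, and $|\{R>k\}|\le Ce^{-ck}$. The cylinders of $G$ shrink to points. The function $\log|G'|$ is uniformly H\"older on the branches in the symbolic metric, so all iterates of $G$ have uniformly bounded distortion [21]. The map $G$ preserves a mixing probability $\nu$ with density bounded above and below, and $\mu$ is the projection of the corresponding measure on the tower $\{(u,j):0\le j<R(u)\}$ [22].

\item[(F3)] There is an integer $k_0$ with the following property. Push normalized Lebesgue measure on $Y$ forward by $f^k,\dots,f^{k+k_0-1}$, and let $\rho_k$ be the average of the resulting densities. Then $\|\rho_k-\rho\|_1\le Ce^{-ck}$ [21, 22].

\item[(F4)] If $g$ is an inverse branch of an iterate of $f$ on an interval $I$, then $|g'|^{-1/2}$ is concave, since $f$ has negative Schwarzian derivative. Hence $|g''/g'|\le2/\operatorname{dist}(\cdot,\partial I)$, which is the Koebe estimate.
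\end{itemize}

We compare the network with the measure-preserving map
\[
U_\gamma(u,y)=(f(u),\,y+\varphi(u)+\gamma)\quad\text{of}\quad(\A\times\R,\ m=\mu\times\mathrm{Leb}).
\]
Its orbits are $u_t=f^t(u)$ and $y_t=y+S_t(u)+\gamma t$. Finite-time shadowing for the logistic map goes back to [23]. We need a version that also controls the probability of the shadowing orbits.

\begin{lemma}
Assume \eqref{stand}, let $\tau$ be small, and fix $y$. There are a set $\Omega\subset[-1,1]$ with $\mu(\Omega)\ge1-CH^{-2}$ and a map $\Psi:\Omega\to\R$ such that:

{\rm(i)} $\mu(\Psi(B))\ge\mu(B)-CH^{-2}$ for every Borel set $B\subset\Omega$;

{\rm(ii)} if $u\in\Omega$ and the network starts from $s=\Psi(u)$, then for $0\le t\le J$,
\begin{equation}\label{track}
D(t)=\tau e^{y_t}\bigl(D(W^tv)+O(H^{-9})\bigr),\qquad\|\xi(t)\|\le2H\tau e^{y_t}.
\end{equation}
\end{lemma}

\begin{proof}
Put $L=H^{12}$ and $r=H^{-36}$, and note that $\delta\le H^{-25}$. Let
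\[
\Omega=\{u\in[-1,1]:\ |(f^{j-i})'(u_i)|\ge1/L\ \text{ for all }0\le i<j\le H\}.
\]
In particular, $|u_t|\ge1/(2aL)$ for $u\in\Omega$ and $t<H$. Invariance of $\mu$ gives $\rho(f(u))|f'(u)|\ge\rho(u)$ almost everywhere. So $\Omega$ contains almost every $u$ with $H^{-6}\le\rho(u_t)\le H^6$ for all $t\le H$. Since $\mu(\rho<H^{-6})\le2H^{-6}$ and $\mu(\rho>H^6)\le CH^{-3}$, we get $\mu(\Omega)\ge1-CH^{-2}$.

Let $\zeta_t$ be the radial projection of $\xi_t$ onto the ball of radius $\delta$. This projection is $1$-Lipschitz. Consider the truncated system
\begin{equation}\label{trunc}
s_{t+1}=f(s_t)-a\|\zeta_t\|^2,\qquad
\xi_{t+1}=-aM[2s_t\zeta_t+\mathcal B(\zeta_t,\zeta_t)],\qquad \xi_0=\tau e^yv.
\end{equation}
It agrees with \eqref{split} up to and including time $J$.

We first find, for $u\in\Omega$, a solution of \eqref{trunc} with $s_H=u_H$ and $|s_t-u_t|\le r$ for all $t\le H$. Given $e\in[-r,r]^H$, put $s_t=u_t+e_t$ for $t<H$, compute $\xi_t$ from the second equation in \eqref{trunc}, and define
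\[
\tilde e_i=\sum_{j=i}^{H-1}\frac{a\|\zeta_j\|^2}{\prod_{t=i}^j\bigl(-a(s_t+u_t)\bigr)} .
\]
We have $-a(s_t+u_t)=f'(u_t)(1+O(Lr))$, so each denominator has modulus at least $1/(2L)$. Hence $|\tilde e_i|\le4HL\delta^2\le r$. By Brouwer's theorem the continuous map $e\mapsto\tilde e$ has a fixed point. With $e_H=0$, the fixed point satisfies $e_{t+1}=-a(s_t+u_t)e_t-a\|\zeta_t\|^2$, which is the first equation in \eqref{trunc}. Define $\Psi(u)=s_0$.

Next take $u,u'\in\Omega$ whose iterates have the same signs at all times $t<H$, and take corresponding solutions. Put $X_t=s_t-s_t'$, $\Xi_t=\xi_t-\xi_t'$ and $A_t=-a(s_t+s_t')$. Then $|A_t|\ge1/(2L)$, and subtraction in \eqref{trunc} gives
\[
|X_{t+1}-A_tX_t|\le4\delta\|\Xi_t\|,\qquad
\|\Xi_{t+1}\|\le\theta\bigl(|A_t|\,\|\Xi_t\|+4\delta|X_t|+4N\delta\|\Xi_t\|\bigr).
\]
If $\|\Xi_t\|\le|X_t|$, it follows that
\[
X_{t+1}=A_tX_t(1+O(H^{-13})),\qquad \|\Xi_{t+1}\|\le\theta|A_tX_t|(1+O(H^{-12})).
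\]
Because $\theta\le e^{-\lambda/2}<1$, the inequality $\|\Xi_t\|\le|X_t|$ persists. It holds initially since $\Xi_0=0$. Therefore
\[
X_0\,(1+O(H^{-12}))\prod_{t<H}A_t=X_H=u_H-u_H'=(u-u')\prod_{t<H}\bigl(-a(u_t+u_t')\bigr).
\]
Corresponding factors in the two products have ratio $1+O(Lr)$, so
\[
|\Psi(u)-\Psi(u')|=(1+O(H^{-12}))\,|u-u'| .
\]
The case $u=u'$ shows that $\Psi$ is uniquely defined. Points with different sign sequences have different images, because $s_0$ determines the solution of \eqref{trunc} and $s_t$ has the sign of $u_t$. Thus $\Psi$ is injective, and $|\Psi(B)|\ge(1-CH^{-12})|B|$ for all Borel sets $B\subset\Omega$.

To pass from Lebesgue measure to $\mu$, use the density $\rho_H$ of (F3). It is a constant multiple of a sum of terms $|g'|$, where each $g$ is an inverse branch defined on an interval. The endpoints of these intervals are points $c_k$ with $k\le H+k_0$, or images of $\partial Y$ under $f^H,\dots,f^{H+k_0-1}$. There are at most $CH$ such points. By (F1), their $H^{-7}$-neighborhood has $\mu$-measure at most $CH^{-2}$. For $u$ outside it, (F4) gives $\rho_H(\Psi(u))=\rho_H(u)(1+O(rH^7))$. If $B'$ is the part of $B$ outside that neighborhood, then
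\[
\int_{\Psi(B')}\rho_H\,dx\ge(1-CH^{-12})\int_{B'}\rho_H\,dx .
\]
Together with (F3), this proves (i).

Finally, write $\xi_t=\tau e^y\theta^t(f^t)'(u)\,v_t=\pm\tau e^{y_t}v_t$, with $v_0=v$. For $t<J$,
\[
v_{t+1}=W\Bigl[\frac{s_t}{u_t}v_t+\frac{\mathcal B(\xi_t,v_t)}{2u_t}\Bigr],
\]
so
\[
\|v_{t+1}-Wv_t\|\le CL(r+N\delta)\|v_t\|\le CH^{-12}\|v_t\|.
\]
Since $\|W\|=1$, we obtain $\|v_t-W^tv\|\le CH^{-11}\|v\|$ for $t\le J$. With \eqref{stand}, this proves (ii).
\end{proof}

We will use Lemma 1 in the following way. Fix $y$, and suppose that a property of the walk $(y_t)$ implies, through \eqref{track}, a property of the network. Then for $s$ distributed according to $\mu$, the second property is at least as probable as the first, up to an error $CH^{-2}$.

We next show that the critical walk is ergodic. Group extensions of Gibbs--Markov maps were studied in [24], and the first half of our proof is of that type. The second half uses the singularity of $\varphi$ to exclude a cohomological equation; a related use of singularities appears in [25].

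\begin{lemma}
The map $U_0$ is conservative and ergodic for $m$.
\end{lemma}

\begin{proof}
Birkhoff sums of an integrable function with mean zero over an ergodic system are recurrent [26]. This gives conservativity.

Let $\Phi$ be a bounded invariant function. Convolution in $y$ preserves invariance. So we may assume that $\Phi$ is uniformly Lipschitz in $y$, and that invariance holds for almost every $u$ and all $y$.

The induced function $\varphi_Y=S_R$ has $\nu$-mean zero. Let $\varphi_{Y,n}$ denote its Birkhoff sums under $G$. By recurrence, we can choose $u\in Y$ such that $\varphi_{Y,n}(u)\to0$ along a subsequence and $u$ is a Lebesgue point of $\Phi(\cdot,y)$ for all rational $y$. Let $g_n$ be the inverse branch of $G^n$ whose image contains $u$. The function $\chi_n=\varphi_{Y,n}\circ g_n$ equals $-\log|g_n'|$ plus a constant. Along the subsequence, the $\chi_n$ are uniformly bounded by (F2) and locally equi-Lipschitz by (F4). A further subsequence converges locally uniformly to a continuous function $\chi$.

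Invariance gives $\Phi(g_n(z),y)=\Phi(z,y+\chi_n(z))$ for almost every $z\in Y$. By bounded distortion and the choice of $u$, the left side converges in $L^1(Y)$ to $\psi(y):=\Phi(u,y)$ for each rational $y$. By continuity in $y$,
\begin{equation}\label{reg}
\Phi(z,y+\chi(z))=\psi(y)\qquad\text{for almost every $z$ and all $y$}
\end{equation}
on $Y$.

Call a point \emph{regular} if \eqref{reg} holds on an open interval around it, with the same $\psi$ and some continuous $\chi$. If $z\ne0$ is regular, then so is $f(z)$: use the function $\chi+\varphi$ composed with the local inverse of $f$. By (F1), every point of $\A\setminus\{c_1,c_2,\dots\}$ is therefore regular. In particular, $0$ is regular.

In the component of $\A$ containing $0$, let $c_k$ be the endpoint nearer to $0$. Then $-c_k\in\A$. Also $-c_k$ is not one of the $c_j$, since that would give $c_{k+1}=c_{j+1}$, hence $j=k$ and $c_k=0$. Thus $-c_k$ is regular, and so is $c_{k+1}=f(-c_k)$.

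Let $\chi^0$ and $\chi^1$ be the functions in \eqref{reg} near $0$ and near $c_{k+1}$. Invariance under $U_0^{k+1}$ shows that
\[
\Theta(z)=\chi^0(z)+S_{k+1}(z)-\chi^1(f^{k+1}(z))
\]
is a period of $\psi$ for almost every small $z$. The periods form a closed group and $\Theta$ is continuous for small $z\ne0$, so all these values are periods. But $\Theta(z)\to-\infty$ as $z\to0$. The group of periods therefore contains a half-line, and $\psi$ is constant. Since almost every point of $\A$ is regular, $\Phi$ is constant.
\end{proof}

Central limit theorems for Collet--Eckmann maps go back to [27]. We need a functional version for the unbounded function $\varphi$, which follows from the martingale decomposition on the tower [28]. Put $S_n^*=\max_{k\le n}|S_k|$.

\begin{lemma}
The limit $\sigma^2$ exists and is positive. Under $\mu$, the process $n^{-1/2}S_{\lfloor nt\rfloor}$ converges weakly to $\sigma B_t$, where $B$ is standard Brownian motion. Moreover, $\E(S_n^*)^4\le Cn^2$.
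\end{lemma}

\begin{proof}
We have $|f'|\le4$, and $|G'|$ is bounded below by (F2). Hence $|S_j(u)|\le CR(u)$ for $u\in Y$ and $j\le R(u)$. Thus $\varphi_Y=\log|G'|-\lambda R$ has all moments, and it is uniformly H\"older on the branches. The transfer operator $\mathcal P$ of $(G,\nu)$ maps $\varphi_Y$ to a H\"older function and contracts H\"older functions of mean zero exponentially. So $\chi=\sum_{k\ge1}\mathcal P^k\varphi_Y$ is bounded, and
\[
\varphi_Y=\psi+\chi\circ G-\chi,\qquad\mathcal P\psi=0 .
\]
On the tower, with tower map $\hat f$, define
\[
\hat\chi(u,j)=\chi(u)+S_j(u),\qquad\hat\psi(u,j)=\psi(u)\,1_{\{j=R(u)-1\}}.
\]
The lift of $\varphi$ equals $\hat\psi+\hat\chi\circ\hat f-\hat\chi$, and the transfer operator of $\hat f$ annihilates $\hat\psi$. Both $\hat\psi$ and $\hat\chi$ are bounded by $CR$, so they have all moments.

The functions $\hat\psi\circ\hat f^t$ are ergodic stationary reversed martingale differences, and $\max_{t\le n}|\hat\chi\circ\hat f^t|$ has $L^4$ norm $O(n^{1/4})$. The martingale invariance principle and the Doob and Burkholder inequalities give the stated limit and moment bound, with $\sigma=\|\hat\psi\|_2$.

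If $\sigma=0$, then $S_n$ is bounded in $L^2(\mu)$. A weak limit of its Ces\`aro means is a function $h\in L^2(\mu)$ with $\varphi=h-h\circ f$. Then $y+h(u)$ is a nonconstant invariant function of $U_0$, which contradicts Lemma 2.
\end{proof}

We now evaluate $Q_n$. The link between persistence and the expected maximum of a process with stationary increments is taken from [29]. Here it is an exact identity.

\begin{lemma}
Let $n\to\infty$ and $\gamma\sqrt n/\sigma\to b\in\R$. Then
\[
\frac{\sqrt n}{\sigma}\,Q_n(\gamma)\to\max(-b,0)+\frac1{2\sqrt{2\pi}}\int_1^\infty t^{-3/2}e^{-b^2t/2}\,dt .
\]
If $\gamma\downarrow0$ and $\gamma^2H\to\infty$, then $\gamma\sum_{n\le H}Q_n(\gamma)\to\sigma^2/2$.
\end{lemma}

\begin{proof}
Put $Z_k=S_k+\gamma k$ and $V_n=\max_{0\le k\le n}Z_k$. Since $\max_{1\le k\le n}Z_k=Z_1+V_{n-1}\circ f$ and $(-x)^+=x^+-x$, we have $F_n=V_n-Z_1-V_{n-1}\circ f$. Taking expectations and summing gives
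\begin{equation}\label{tel}
\sum_{k\le n}Q_k(\gamma)=\E(V_n-Z_n).
\end{equation}
Let $\Lambda(x)$ be the mean of $(B_1-x)^+$. By Lemma 3, whose moment bound gives uniform integrability, and by time reversal of $B$,
\begin{equation}\label{int}
\frac1{\sigma\sqrt n}\sum_{k\le nt_0}Q_k(\gamma)\to\mathbf E\max_{t\le t_0}(B_t-bt)=\int_0^{t_0}t^{-1/2}\Lambda(b\sqrt t)\,dt
\end{equation}
for every $t_0>0$, where $\mathbf E$ is Brownian expectation. The equality is Kac's formula $\mathbf E\max_{t\le t_0}X_t=\int_0^{t_0}t^{-1}\mathbf EX_t^+\,dt$ for Brownian motion with drift [30].

The sequence $Q_k$ is nonincreasing. So $Q_n$ lies between its averages over $(n,(1+\eta)n]$ and over $((1-\eta)n,n]$. Applying \eqref{int} and letting $\eta\to0$ gives $\sqrt n\,Q_n/\sigma\to\Lambda(b)$. The function $t^{-1/2}\Lambda(b\sqrt t)$ has derivative $-t^{-3/2}e^{-b^2t/2}/(2\sqrt{2\pi})$ and tends to $\max(-b,0)$ as $t\to\infty$. This proves the first assertion.

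For the second, take $n=\lfloor k/\gamma^2\rfloor$ with $k$ fixed. By \eqref{int}, $\gamma\sum_{j\le n}Q_j$ tends to $\mathbf E\max_{t\le k}(\sigma B_t-t)$, which increases to $\sigma^2/2$ as $k\to\infty$. For any $n$, stationarity, \eqref{tel} and Lemma 3 give
\[
\sum_{n<j\le2n}Q_j\le\E\max_{j<n}(Z_j-Z_{2n})^+\le\E(2S_{2n}^*-\gamma n)^+\le\frac{C}{\gamma^3n}.
\]
Summing over dyadic blocks yields $\gamma\sum_{j>\lfloor k/\gamma^2\rfloor}Q_j\le C/k$. Now let $k\to\infty$.
\end{proof}

Both theorems rest on the following reading of \eqref{Q}:
\begin{equation}\label{entry}
y_0\ge0>y_1,\dots,y_n\quad\Longleftrightarrow\quad0\le y<F_n(u).
\end{equation}

\begin{proof}[Proof of Theorem 1]
Lemma 4 with $\gamma=0$ gives the tail of $(q_n)$. In particular $Q_n(0)\to0$, so $\sum q_n=1$.

Let $w(u,y)=\frac12e^{-|y|}$. Every law allowed in the theorem is absolutely continuous with respect to $w\,m$. It is therefore enough to prove convergence in probability under $w\,m$.

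Fix $n$, and let $I_\gamma$ be the indicator of the set \eqref{entry}. Then $\int I_\gamma\,dm=Q_n(\gamma)$ and $\|I_\gamma-I_0\|_1\le n|\gamma|$. Put
\[
\mathcal N_n(j)=\sum_{t<j}I_\gamma\circ U_\gamma^t,\qquad\Sigma(j)=\sum_{t<j}w\circ U_\gamma^t .
\]
We first prove a form of Hopf's ratio theorem that is uniform in small $\gamma$. For each $\eta>0$ there are $j_0$ and $\gamma_0$ such that, if $|\gamma|\le\gamma_0$, then with probability at least $1-3\eta$,
\begin{equation}\label{ratio}
\Sigma(j)\ge\frac1\eta,\qquad\Bigl|\frac{\mathcal N_n(j)}{\Sigma(j)}-Q_n(0)\Bigr|\le2\eta\qquad\text{for all }j\ge j_0 .
\end{equation}

A conservative ergodic map has, up to a factor, at most one absolutely continuous $\sigma$-finite invariant measure [31]. Hence, by Lemma 2, a bounded function that annihilates all differences $h-h\circ U_0$ with $h\in L^1(m)$ is constant. By the Hahn--Banach theorem, these differences are dense among the integrable functions of integral zero. Choose a bounded integrable $h$ such that $h-h\circ U_0$ is within $\eta^2$ of $I_0-Q_n(0)w$ in $L^1$. Translation in $y$ is continuous in $L^1$, so for small $\gamma$,
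\[
I_\gamma-Q_n(0)w=h-h\circ U_\gamma+\varrho_\gamma,\qquad\|\varrho_\gamma\|_1\le2\eta^2 .
\]
Apply Hopf's maximal ergodic theorem [31] for $U_\gamma$ to the function $|\varrho_\gamma|-\eta w$. It shows that, outside a set of probability at most $2\eta$, we have $\sum_{t<j}|\varrho_\gamma|\circ U_\gamma^t\le\eta\Sigma(j)$ for all $j$. The terms involving $h$ telescope to at most $2\|h\|_\infty$. By conservativity, there is $j_0$ such that $\Sigma(j_0)>(1+2\|h\|_\infty)/\eta$ with probability greater than $1-\eta$ when $\gamma=0$. By continuity of $w$, this remains true for small $\gamma$. This proves \eqref{ratio}.

Call a time $t\le H$ \emph{ambiguous} if $\omega_t>1/4$ or $|y_t|\le4\omega_t+H^{-8}$. Given $u$, the variable $y_t$ has density at most $1/2$. Hence the number $\mathcal M$ of ambiguous times has expectation at most $C$.

Now take $u\in\Omega$ and $|y|\le\log H$, which excludes a set of probability $O(H^{-1})$, and start the network from $\Psi(u)$. By \eqref{track}, $\|\xi(t)\|\le2H^2\tau4^t$ for $t\le J$. Thus $J\ge j_0$ when $\tau$ is small. Again by \eqref{track}, an unambiguous time $t\le J$ is off exactly when $y_t<0$.

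Let $K_{\ge n}$ be the number of completed laminar phases of length at least $n$. Changing one on/off symbol changes this number by at most $3$, and at most one run is unfinished at time $J$. Therefore
\[
|K_{\ge n}-\mathcal N_n(J)|\le1+3\mathcal M .
\]
The estimate \eqref{ratio} holds for all $j\ge j_0$ simultaneously, so it applies at $j=J$. Use it for $n$ and for $1$, and note that $\mathcal M$ is bounded in probability. Lemma 1(i), integrated over $y$, transfers the resulting bounds to the network started from $s$ with law $\mu$. Since $\eta$ is arbitrary,
\[
K\to\infty,\qquad K_{\ge n}/K\to Q_n(0)/Q_1(0)
\]
in probability. Thus $P_n\to q_n$ in probability for each $n$. As $\sum q_n=1$, the convergence also holds in $\ell^1$.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Put $\ell=\frac14\log(1/\tau)$, and note that $D(W^tv)=1$ for all $t$. Except with probability $O(H^{-2})$, we have $u\in\Omega$ and $|y_t|>H^{-8}$ for $1\le t\le H$. For such $(u,y)$, start the network from $\Psi(u)$.

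At time $0$, and for as long afterwards as the walk stays negative, \eqref{track} gives $\|\xi(t)\|\le2H\tau^{3/4}\le\delta$. So \eqref{track} remains valid at the next step, up to time $H$. It follows that, for $n\le H$, the event $T\ge n$ occurs exactly when $y<F_n(u)$. Applying Lemma 1(i) to this event and to its complement gives
\[
\Pr(T\ge n)=\ell^{-1}\,\E\min(F_n,\ell)+O(H^{-2}).
\]
By (F1), $\mu(F_1>x)\le Ce^{-x/3}$. Since $F_n\le F_1$, we get $\E(F_n-\ell)^+\le C\tau^{1/12}\le CH^{-4}$. Hence
\[
\ell\,\Pr(T\ge n)=Q_n(\gamma)+O(H^{-2}\log H).
\]
Also $Q_1(\gamma)\ge Q_1(\lambda/2)>0$, because $\varphi$ is unbounded below. Division by the case $n=1$ proves (a).

In (b) we have $\gamma\to0$, so $Q_1(\gamma)\to\kappa/2$, and the error in (a) is $o(n^{-1/2})$. Pass to a subsequence on which $\gamma\sqrt n/\sigma$ converges and apply Lemma 4. This gives the first formula. Subtracting its values at $n$ and $\lceil\alpha n\rceil$ gives the second, whose right side is also of exact order $n^{-1/2}$.

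For (c), sum (a) over $n\le H$. The total error is $O(H^{-1/2})$, and the main term is asymptotic to $\sigma^2/(\kappa\gamma)$ by Lemma 4.
\end{proof}

The results have the following limits. They concern orbits that start near synchrony and are observed until time $J$, and they say nothing about the return from a burst of order one. The exponent $-3/2$ is proved for tails and logarithmic bins, not for each $q_n$ separately. The exponent $1/50$ has not been optimized, so the error bounds are not informative at the threshold $10^{-3}$ used in [4]. We have not verified that the particular value $a=1.9$ is admissible. Finally, $\gamma$ takes discrete values when only edges are varied. Theorem 2(a) applies at each value with $|\gamma|\le\lambda/2$, but making $\gamma$ arbitrarily small may require tuning $\epsilon$ as well as $p$.

To conclude, the power law observed in [4] holds, in the regime just described, for the nonlinear network at almost every chaotic logistic parameter. At onset, the histogram of a single orbit has a limit that is the same for all topologies, with tail $(\sigma/\kappa)\sqrt{2/(\pi n)}$. Near onset, the topology sets the cutoff length $2\sigma^2/\gamma^2$ and the mean laminar length $\sigma^2/(\kappa\gamma)$, through one eigenvalue of the coupling matrix.

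\end{document}
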